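\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tf}{\widetilde{f}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\ge}{\geqslant}
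\renewcommand{\le}{\leqslant}
\newcommand{\lra}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The quadratic Abramovich--Bertram formula]{A short proof of the quadratic Abramovich--Bertram formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratic Abramovich--Bertram formula of Brugall\'e and Wickelgren compares
Grothendieck--Witt valued counts of rational curves on the different smoothings
of a nodal del Pezzo surface. We give a short proof of it in its full generality.
We let the curves degenerate to the nodal surface itself, where they stay
irreducible, and show that each branch through the node deforms in exactly two
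ways. The formula then follows from one isometry, the Hadamard transform on the
set of these choices. As an application, we show that surgery acts on the count
by rescaling an orthogonal summand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the formula of Brugall\'e and Wickelgren
\cite{BW} for the change of quadratic genus $0$ Gromov--Witten invariants under
surgery. These invariants were constructed by Kass, Levine, Solomon and
Wickelgren \cite{KLSW}; see also \cite{Lev}. They count rational curves through
points on a del Pezzo surface over a field $k$, with weights in the
Grothendieck--Witt ring $\GW(k)$. Their rank is a Gromov--Witten invariant, and
over $\R$ their signature is a Welschinger invariant \cite{Wel}.

The basic example is the family of quadrics $x^2-y^2+z^2=dw^2$. For $d\in k^*$
they are forms of $\P^1\times\P^1$ whose rulings are defined over $k(\sqrt d)$,
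and all of them are smoothings of the same cone. In general, let
$\cX\to\Spec k[[t]]$ be a family of del Pezzo surfaces whose special fiber
$\cX_0$ has one node. Replacing $t$ by a constant multiple of $t^2$ produces
surfaces $\Sigma(d)$ over $k((t))$, indexed by $d\in k^*$. There is a vanishing
cycle $\gamma\in\Pic\Sigma(1)$, and $\Pic\Sigma(d)$ is a subgroup of
$\Pic\Sigma(1)$. The definitions are recalled in Section~\ref{sec:LF}.

\begin{thm}[{Brugall\'e--Wickelgren \cite[Theorem 1.1]{BW}}]\label{thm:intro}
Let $k$ be a field of characteristic $0$, and let $\cX\to\Spec k[[t]]$ be a
$1$-nodal Lefschetz fibration of del Pezzo surfaces of degree at least $4$, with
$\cX_0$ rational over $k$ and $\Sigma(1)$ rational over $k((t))$. Let $d\in k^*$,
let $D\in\Pic\Sigma(d)$, and let $\sigma$ be an \'etale $k$-algebra of degree
$-K_{\Sigma(d)}\cdot D-1$. Then
\[
N_{\Sigma(d),D,\sigma((t))}=N_{\Sigma(1),D,\sigma((t))}
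+(\lra{2}-\lra{2d})\sum_{j\ge1}(-1)^jN_{\Sigma(1),D-j\gamma,\sigma((t))}.
\]
\end{thm}

The surface $\Sigma(d)$ is not assumed to be $\A^1$-connected. As in
\cite[Remark 5.35]{BW}, the left side means the count through a lift of a general
configuration of points on $\cX_0$, and the theorem includes its independence of
these choices. It agrees with the invariant of \cite{KLSW} when $\Sigma(d)$ is
$\A^1$-connected.

We deduce Theorem~\ref{thm:intro} from Theorem~\ref{thm:main}, an identity for a
single configuration of points. That identity holds in every degree and every
characteristic other than $2$, with no rationality assumption. It also contains
the general form of the formula, \cite[Theorem 5.32]{BW}; see
Corollary~\ref{cor:general}.

The idea of comparing curves on a smoothing with curves on the minimal resolution
$\tS$ of $\cX_0$ is due to Abramovich and Bertram \cite{AB}, and was extended by
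Vakil \cite{Vak}. Real versions were found by Brugall\'e and Puignau \cite{BP} and
by Itenberg, Kharlamov and Shustin \cite{IKS15}, and the real case of the formula
is \cite[Theorem 2.1]{Bru}. To our knowledge, \cite{BW} contains the only earlier
proof over general fields. The binomial coefficients in $\GW(k)$ introduced there
are studied further in \cite{CW,BS}, and the formula is applied in \cite{BRW}.

\medskip
We keep the plan common to these proofs. Curves on $\Sigma(d)$ are indexed by
curves $f$ on $\tS$ together with a subset of $f^{-1}(E)$, where $E$ is the
exceptional curve, and the terms coming from $\tS$ are then eliminated. The Galois
action and the weights in this correspondence were determined in
\cite[Theorem 5.30]{BW}. Our contribution is a simpler proof of each of the two
steps.

For the first step, \cite{BW} works on a semistable model, where limits of
rational curves are reducible. This requires ruling out components in $E$ by
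repeated blow-ups, deforming reducible curves in a reducible surface, and
following their double point scheme. We take limits in $\cX_0$, where $E$ is
contracted and the curves do not break. Near the node the family is
$xy=z^2-t^2$. On a branch with parameter $x$, one has $z=t$ or $z=-t$ at $x=0$.
Once this sign is fixed, the branch lies in a smooth chart of one of Atiyah's two
small resolutions \cite{Ati}. We let each branch use its own resolution. The
deformation problem is then that of an immersed $\P^1$ in a smooth surface, and is
governed by $\cO(-1)$. The new nodes are found by solving one equation in one
variable.

For the second step, \cite{BW} proves an identity between twisted binomial
coefficients. It uses Serre's theorem that Witt invariants of \'etale algebras are
detected on multiquadratic algebras \cite[Theorem 29.1]{GMS}, followed by an
induction. We use instead the familiar fact that the Hadamard transform, the
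Fourier transform on the subsets of a finite set, exchanges complementation and
parity. It gives an explicit isometry which treats all curves at once.

\medskip
In Section~\ref{sec:app} we record two consequences of the proof: the surgery
rescales an orthogonal summand of the count, and the count is invariant under the
Dehn twist. No result of \cite{BW} is used in our proofs.

\section{Background}

\subsection{Notation}
All fields have characteristic different from $2$. We write $F^s\subset\overline F$
for a separable and an algebraic closure of a field $F$, and $\lra{a}\in\GW(F)$ for
the class of the form $ax^2$. A quadratic space and its class are denoted by the
same symbol. We regard $\GW(k)$ as a subring of $\GW(k((t)))$.

\subsection{Trace forms}
Let $L/F$ be a finite Galois extension with group $G$, let $X$ be a finite $G$-set,
and let $w\colon X\to L^*$ be equivariant. We denote by $\Tr(X,w)$ the $F$-vector
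space of equivariant functions $\phi\colon X\to L$, with the quadratic form
$\sum_{x\in X}w(x)\phi(x)^2$. Let $F(x)$ be the fixed field of the stabilizer of
$x$. Evaluating $\phi$ at one point of each orbit gives
\[
\Tr(X,w)=\sum_{x\in G\backslash X}\Tr_{F(x)/F}\lra{w(x)}\quad\text{in }\GW(F).
\]
In particular, only the square class of $w(x)$ in $F(x)$ matters.

\subsection{Quadratic counts of rational curves}
Let $S$ be a smooth projective surface over $F$, let $D\in\Pic S$, and let $\sigma$
be an \'etale $F$-algebra of degree $n=-K_S\cdot D-1$. A \emph{configuration} is a
point $p\in S(\sigma)=(\Res_{\sigma/F}S)(F)$. It gives geometric points
$p_1,\dots,p_n$ of $S$, indexed by the homomorphisms $\sigma\to F^s$. A
\emph{curve through $p$} is an isomorphism class of genus $0$ stable maps $f$ to
$S_{\overline F}$, with marked points $s_1,\dots,s_n$ such that $f(s_i)=p_i$. The
Galois group acts on these curves, permuting the indices as well.

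Suppose that the set $X$ of curves of class $D$ through $p$ is finite, and that
each $f\in X$ is defined over $F^s$ and is the normalization of an integral nodal
curve. The \emph{weight} $w(f)\in F(f)^*$ is the product, over the closed nodes of
the image, of the norms to $F(f)$ of the discriminants of the pairs of tangent
directions. The quadratic count is
\[
N_{S,D}(p)=\Tr(X,w)\in\GW(F).
\]
The branches at the nodes are indexed by the set of geometric points
\[
B(f)=\{(c,c')\in\P^1\times\P^1:\ c\ne c',\ f(c)=f(c')\},
\]
which is a double cover of the set of nodes. By the formula for the discriminant
of a tower, $w(f)$ is the discriminant of the \'etale algebra of $B(f)$. Its square
class is therefore characterized by
\begin{equation}\label{eq:sign}
g\sqrt{w(f)}=\sgn\bigl(g\,|\,B(f)\bigr)\sqrt{w(f)}
\qquad\text{for all }g\in\Gal(F^s/F(f)).
\end{equation}

The following result gives the invariants their meaning. It is used only to pass
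from Theorem~\ref{thm:main} to Theorem~\ref{thm:intro}.

\begin{thm}[{\cite[Section 1.2]{KLSW}}]\label{thm:KLSW}
Let $F$ have characteristic $0$, and let $S$ be a del Pezzo surface of degree at
least $4$ which is $\A^1$-connected, for instance $F$-rational. Then $N_{S,D}(p)$
is defined and equals the quadratic Gromov--Witten invariant
$N_{S,D,\sigma}\in\GW(F)$ for all $F$-points $p$ of a dense open subset of
$\Res_{\sigma/F}S$.
\end{thm}

When $D$ is a proper multiple of a $(-1)$-curve, no curve passes through general
points and the invariant is $0$ by convention.

\section{Lefschetz fibrations and their surgeries}\label{sec:LF}

This section recalls from \cite[Section 3]{BW} the objects which appear in the
formula.

\subsection{Surgeries}
A \emph{$1$-nodal Lefschetz fibration of del Pezzo surfaces} is a flat projective
morphism $\cX\to\Spec k[[t]]$ with the following properties. Its generic fiber is a
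del Pezzo surface, and $-K_{\cX_0}$ is ample. It is smooth outside one $k$-point $q$
of $\cX_0$, and
\[
\widehat\cO_{\cX,q}\cong k[[t,x,y,z]]/(Q(x,y,z)+t)
\]
for a quadratic form $Q$ of determinant $\delta\ne0$. The surface $\tS=\Bl_q\cX_0$
is smooth and geometrically rational, its canonical class is pulled back from
$\cX_0$, and its exceptional curve $E$ is a smooth conic with $E^2=-2$.

For $d\in k^*$, let $Y(d)$ be the pullback of $\cX$ under $t\mapsto(d/\delta)t^2$,
and let $\Sigma(d)$ be its generic fiber. The \emph{$d$-surgery} is the regular
scheme $\cX(d)=\Bl_qY(d)$. We need it only to keep track of divisor classes. Its
special fiber is the transverse union, along $E$, of $\tS$ and the quadric
\[
Q(d)=\{Q(x,y,z)+(d/\delta)t^2=0\}\subset\P^3_k .
\]
This quadric is the projectivized tangent cone of $Y(d)$ at $q$, and $E$ is its
plane section $t=0$. Label its two geometric rulings by $+1$ and $-1$. Since $Q(d)$
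has discriminant $d$, a Galois automorphism $g$ multiplies the labels by
\[
\chi(g)=g(\sqrt d)/\sqrt d .
\]
We write $(a,b)$ for the class of $a$ lines of the ruling $+1$ and $b$ lines of the
ruling $-1$.

\subsection{Divisor classes and the vanishing cycle}

\begin{lemma}\label{lem:Pic}
Let $A\in\Pic\tS$ and $(a,b)\in\Pic Q(d)$ satisfy $A\cdot E=a+b$. They are the
restrictions of a unique line bundle on $\cX(d)$. Denote its generic fiber by
$[A;a,b]$. Every class on $\Sigma(d)$ has this form, and $[A;a,b]=0$ exactly when
$(A;a,b)$ is a multiple of $(-E;1,1)$. Moreover
$K_{\Sigma(d)}\cdot[A;a,b]=K_{\tS}\cdot A$.
\end{lemma}

\begin{proof}
A line bundle on $E$ is determined by its degree and has only constant
automorphisms. So the two bundles glue to a unique bundle on $\tS\cup Q(d)$. The
structure sheaf of this union has $H^1=H^2=0$ by the Mayer--Vietoris sequence, so
the bundle extends uniquely to $\cX(d)$ \cite[Corollary 8.5.6]{Ill}. Since $\cX(d)$
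is regular, $\Pic\cX(d)\to\Pic\Sigma(d)$ is onto, with kernel generated by
$\cO(\tS)\cong\cO(-Q(d))$. The triple of this bundle is $(-E;1,1)$. Finally, the
pullback of $\omega_{\cX/k[[t]]}$ has triple $(K_{\tS};0,0)$, and intersection
numbers are constant in flat families.
\end{proof}

The \emph{vanishing cycle} is $\gamma=[0;1,-1]\in\Pic\Sigma(1)$. The inclusion
$\Pic\Sigma(d)\subset\Pic\Sigma(1)$ identifies classes with the same symbol. If $d$
is not a square, Galois invariance forces $a=b$. In that case every class on
$\Sigma(d)$ can be written $[D_0;0,0]$, with $D_0\cdot E=0$.

\section{Twisted binomial coefficients and the Hadamard transform}\label{sec:Had}

This section contains the algebraic half of the proof.

\subsection{Definition}
Let $L/k$ be a finite Galois extension containing $\sqrt d$, with group $G$. Let
$\sC$ be a finite $G$-set with an equivariant function $w\colon\sC\to L^*$. Let
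$Z\to\sC$ be a map of finite $G$-sets whose fibers $Z(f)$ have even cardinality
$2m$, where $m=m(f)$ may depend on $f$. Put
\[
\sP=\{(f,I):f\in\sC,\ I\subset Z(f)\},\qquad
\sP_j=\{(f,I)\in\sP:|I|=m-j\}\quad(j\in\Z).
\]
We view $w$ and $m$ as functions on $\sP$, and write $I^c=Z(f)\setminus I$. Besides
the natural action of $G$ on $\sP$, there is the \emph{twisted action}
\begin{equation}\label{eq:twist}
g*(f,I)=
\begin{cases}
(gf,gI)&\text{if }\chi(g)=1,\\
(gf,gI^c)&\text{if }\chi(g)=-1.
\end{cases}
\end{equation}
Let $\sP_0^\chi$ be the set $\sP_0$ with the twisted action.

\subsection{The identity}
When $\sC$ is a point and $w=1$, the next statement is the binomial identity
\cite[Corollary 4.9]{BW}.

\begin{prop}\label{prop:Had}
In $\GW(k)$ one has
\[
\Tr(\sP_0^\chi,d^mw)=\Tr(\sP_0,w)+(\lra2-\lra{2d})\sum_{j\ge1}(-1)^j\Tr(\sP_j,w).
\]
\end{prop}

\begin{proof}
The space $V=\Tr(\sP,w)$ is the orthogonal sum of the $V_j=\Tr(\sP_j,w)$. Define
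three operators on functions $\phi\colon\sP\to L$ by
\begin{gather*}
\tau\phi(f,I)=(-1)^m\phi(f,I^c),\qquad
\eta\phi(f,I)=(-1)^{m-|I|}\phi(f,I),\\
H\phi(f,I)=2^{-m}\sum_{J\subset Z(f)}(-1)^{|I\cap J|}\phi(f,J).
\end{gather*}
They commute with the natural action of $G$, and are isometric involutions of $V$.
For $H$, this holds because its matrix is symmetric and
$\sum_J(-1)^{|I\cap J|+|I'\cap J|}$ is $2^{2m}$ for $I=I'$ and $0$ otherwise. The
operators $\tau$ and $\eta$ commute. From $|I\cap J^c|=|I|-|I\cap J|$ we get
$H\tau=\eta H$, and hence $H\eta=\tau H$. So $H$ restricts to an isometry between
joint eigenspaces in $V$:
\begin{equation}\label{eq:iso}
\{\tau=-1,\ \eta=1\}\ \cong\ \{\tau=1,\ \eta=-1\}.
\end{equation}
Now $\eta=(-1)^j$ on $V_j$, and $\tau$ exchanges $V_j$ with $V_{-j}$. For $j\ge1$,
each eigenspace $\{\phi\pm\tau\phi:\phi\in V_j\}$ of $\tau$ in $V_j\oplus V_{-j}$ is
isometric to $\lra2V_j$. Let $V_0^\pm$ be the eigenspaces of $\tau$ in $V_0$. Then
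\eqref{eq:iso} reads
\[
V_0^-+\lra2(V_2+V_4+\cdots)=\lra2(V_1+V_3+\cdots),
\]
that is,
\begin{equation}\label{eq:minus}
V_0^-=-\lra2\sum_{j\ge1}(-1)^jV_j.
\end{equation}

Next, for $\phi\colon\sP_0\to L$ put $\psi=(\sqrt d)^m\phi$. This turns the form
$\sum d^mw\phi^2$ into $\sum w\psi^2$. Twisted equivariance of $\phi$ becomes the
condition that $g(\psi(x))$ equals $\psi(gx)$ when $\chi(g)=1$, and $(\tau\psi)(gx)$
when $\chi(g)=-1$. Write $\psi=\psi^++\psi^-$ with $\tau\psi^\pm=\pm\psi^\pm$. The
condition says that $\psi^+\in V_0^+$ and $\psi^-\in\sqrt d\,V_0^-$. Hence
\begin{equation}\label{eq:split}
\Tr(\sP_0^\chi,d^mw)=V_0^++\lra dV_0^-=V_0+(\lra d-1)V_0^-.
\end{equation}
Substituting \eqref{eq:minus} gives the result.
\end{proof}

\section{Rational curves on the nodal family}\label{sec:curves}

Fix a fibration $\cX$ as in Section~\ref{sec:LF}, a class $D_0\in\Pic\tS$, and an
\'etale $k$-algebra $\sigma$ of degree $n=-K_{\tS}\cdot D_0-1$.

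\subsection{Good configurations}

\begin{defi}\label{def:good}
Let $p\in\tS(\sigma)$. A \emph{candidate} is an effective divisor on
$\tS_{\overline k}$ which contains $p_1,\dots,p_n$, has class in $D_0+\Z E$, and whose
components are rational curves other than $E$. The configuration $p$ is
\emph{good} if the $p_i$ are distinct and lie outside $E$, and every candidate is an
integral nodal curve which has no node on $E$ and meets $E$ transversally.
\end{defi}

The next lemma is a standard general position statement; compare
\cite{Vak,IKS18}. We need it only for Theorem~\ref{thm:intro}.

\begin{lemma}\label{lem:general}
If $k$ has characteristic $0$ and $K_{\tS}^2\ge4$, then a general configuration is
good.
\end{lemma}

\begin{proof}
We work over $\overline k$ and use the following facts from \cite[Section II.3]{Kol}.
In a bounded family of rational curves on a smooth projective surface in
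characteristic $0$, those through a general point are free and those through two
general points are very free. A general very free curve is immersed.

Write $\deg A=-K_{\tS}\cdot A$. Integral curves other than $E$ have positive degree,
and those of degree at most $n+1$ form a bounded family. A free curve $A$ moves in a
family of dimension $\deg A-1$, so a rational curve $A\ne E$ contains at most
$\deg A-1$ of the general points $p_i$. A candidate with $r$ components, counted
with multiplicity, thus contains at most $n+1-r$ of them. Hence every candidate $C$
is integral.

Suppose $n\le2$. For $A=C$ and for $A=C+E$, the Hodge index theorem gives
$A^2\le(\deg A)^2/4<\deg A$, so $p_a(A)\le0$ by adjunction. Thus $C$ is smooth and
$C\cdot E=p_a(C+E)+1\le1$.

Suppose $n\ge3$. Then $C$ is a general member of an $n$-dimensional family of very
free curves. It is immersed, with normal bundle $\cO(n-1)$, so its first order
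deformations take arbitrary normal values at any three points. A tangency of two
branches, a tangency with $E$, a triple point or a node on $E$ would persist in the
family. The normal values on the branches involved would then be the projections of
the velocity of that point, which is tangent to $E$ if the point stays on $E$. In
each case this is a nontrivial linear condition on at most three values. So none of
these occurs.
\end{proof}

\begin{rem}\label{rem:relenum}
In any characteristic, the hypothesis that $(\tS,D_0)$ is \emph{relatively
enumerative} \cite[Definition 5.4]{BW} says that general configurations are good.
It is applied in the proof of \cite[Lemma 5.17]{BW} to curves not known beforehand
to be connected, and Definition~\ref{def:good} follows this usage. Imposing it on
connected curves alone would make no difference, because candidates through general
points are always integral. Indeed, the count of components above only needs that no
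dominant family of rational curves has more than the expected dimension. This holds
on a weak del Pezzo surface with a smooth anticanonical curve
\cite[Theorem 1.1]{BLRT}, and those without such a curve have several
$(-2)$-curves \cite[Theorem 1.4]{KN}.
\end{rem}

From now on $p$ is good. Let $\sC$ be the set of curves $f\colon\P^1\to\tS$ through
$p$ which are normalizations of candidates, and put $Z(f)=f^{-1}(E)$. The normal
bundle $\cN_f=f^*T_{\tS}/T_{\P^1}$ has degree $n-1$, so
\begin{equation}\label{eq:normal}
\cN_f(-s_1-\dots-s_n)\cong\cO(-1).
\end{equation}
Thus $f$ is an isolated reduced point, without automorphisms, of the space of stable
maps through $p$. By adjunction, only finitely many classes in $D_0+\Z E$ contain
integral curves. Hence $\sC$ is finite and its elements are defined over $k^s$. By
transversality, so are the points of $Z(f)$ and $B(f)$.

Choose a finite Galois extension $L/k$ which splits $\sigma$, contains $\sqrt d$, and
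over which all these maps and points are defined. We may enlarge $L$ when convenient.
Put
\[
R=L[[t]],\qquad Y=Y(d)_R,\qquad G=\Gal(L/k)=\Gal\bigl(L((t))/k((t))\bigr).
\]
The letter $R'$ will denote the valuation ring of a finite extension of $L((t))$.

\subsection{Specialization}
Fix a \emph{lift} $\tp$ of $p$ to $\Sigma(d)$, that is, a $\sigma[[t]]$-point of
$Y(d)$ over $k[[t]]$ which reduces to $p$. Lifts exist by Hensel's lemma. Let
$\widetilde\sC$ be the set of curves on $\Sigma(d)$ through $\tp$ whose class, in the
notation of Lemma~\ref{lem:Pic} over $L$, is $[A;a,b]$ with $A\in D_0+\Z E$.

A \emph{deformation} of $f\in\sC$ over $R'$ is an $R$-morphism
$\tf\colon\P^1_{R'}\to Y$, with marked sections mapping to the $\tp_i$, whose special
fiber is the pointed map $f$ followed by $\tS\to\cX_0$.

\begin{lemma}\label{lem:limit}
Every curve in $\widetilde\sC$ is the generic fiber of a deformation, over some $R'$,
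of an element of $\sC$. Both are unique up to isomorphism and extension of $R'$.
\end{lemma}

\begin{proof}
The stack of stable maps of given genus and degree to a projective scheme is proper
\cite[Theorem 2.8]{AO}. So over some $R'$ the curve extends uniquely to a stable map
$\tf\colon\cC\to Y_{R'}$. Let $\cC_0$ be the geometric special fiber of $\cC$.

The scheme $U=Y_{R'}\setminus\{q\}$ is smooth over $R'$, and its special fiber
$\tS\setminus E$ is a principal prime divisor. Hence a line bundle on $U$ is
determined by its generic fiber. On $U$, the divisor $\tf_*[\cC]$ therefore has the
class of the pullback of the bundle with triple $(A;a,b)$. Restricting to the special
fiber, we find that the image cycle of $\cC_0$ has class $A$ on $\tS\setminus E$. Its
closure in $\tS$ is thus a candidate, and so is integral.

It follows that exactly one component of $\cC_0$ is not contracted, and that it maps
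birationally to its image. By stability, a contracted tree attached to it would carry
two marked points. This is impossible since the $p_i$ are distinct. So $\cC_0$ is
irreducible, and $\cC\cong\P^1_{R'}$ after enlarging $R'$.
\end{proof}

\subsection{Deformation through the node}
Over a large enough $L$, a linear change of $x,y,z$ turns the formal equation of $Y$
at $q$ into
\begin{equation}\label{eq:node}
xy=z^2-t^2.
\end{equation}
Two pointed $R$-schemes of finite type with isomorphic completed local rings have a
common \'etale neighborhood \cite[Corollary 2.6]{Art}. So we may take $x,y,z$ to be
\'etale coordinates. Replacing $z$ by $-z$ if necessary, the lines
\begin{equation}\label{eq:line}
z-\epsilon t=\lambda x,\qquad y=\lambda(z+\epsilon t)
\end{equation}
of $Q(d)$ belong to the ruling $\epsilon\in\{\pm1\}$. After applying an element of
$\mathrm{SO}(xy-z^2)$, we may also assume that no curve of $\sC$ contains the point
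$[0:1:0]$, the only point of $E$ with $x=0$.

For $\epsilon=\pm1$, define a map from $\A^2_R$ to the hypersurface \eqref{eq:node} by
\begin{equation}\label{eq:chart}
\pi_\epsilon(u,v)=(x,y,z)=\bigl(u,\ v(uv+2\epsilon t),\ uv+\epsilon t\bigr).
\end{equation}
It is an isomorphism over $x\ne0$. Modulo $t$, both maps give the same chart
$(u,v)=(x,z/x)$ of $\tS$, in which $E=\{u=0\}$.

Let $f\in\sC$ and $c\in Z(f)$. Since $f$ is transverse to $E$, the function $x$ is a
local parameter at $c$. In particular $f$ is unramified even as a map to $\cX_0$, and
so are its deformations. For a deformation over $R'$, the locus $x=0$ near $c$ is a
section, along which $z^2=t^2$ in $R'$. There is therefore exactly one
$\epsilon(c)\in\{\pm1\}$ such that
\begin{equation}\label{eq:div}
x\ \text{ divides }\ z-\epsilon(c)t\ \text{ near }c.
\end{equation}
We call it the \emph{sign} of the deformation at $c$.

\begin{lemma}\label{lem:deform}
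Let $f\in\sC$ and $\epsilon\colon Z(f)\to\{\pm1\}$. Over every $R'$, and in
particular over $R$, there is a deformation of $f$ with signs $\epsilon$. It is unique
up to isomorphism.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $R'$ and put $R_r=R'/\mathfrak m^{r+1}$.
Call an $R$-morphism $\P^1_{R_r}\to Y$ reducing to $f$ \emph{admissible} if it
satisfies \eqref{eq:div} at each $c\in Z(f)$, and sends some section through $s_i$ to
$\tp_i$ for each $i$. These sections are unique because $f$ is unramified. For $r=0$,
the map $f$ is admissible.

Given an admissible map over $R_{r-1}$, consider the \'etale sheaf on $\P^1$ of its
local admissible extensions over $R_r$. Away from $Z(f)$, the target is smooth over
$R$. Near $c\in Z(f)$, the function $x$ is not a zero divisor, so \eqref{eq:div} holds
exactly when the map factors through $\pi_{\epsilon(c)}$. The factorization is unique,
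with $u=x$ and $v=(z-\epsilon(c)t)/x$. In both cases we are extending a map to a
smooth $R$-scheme whose special fiber is a chart of $\tS$, and the two descriptions
agree where $x\ne0$.

Local extensions therefore exist, and differ by sections of $f^*T_{\tS}$. At $s_i$,
the condition of meeting $\tp_i$ prescribes the normal component of this section. So
our sheaf is a torsor under the subsheaf $\cT\subset f^*T_{\tS}$ of vector fields which
are tangent to $f$ at the marked points. By \eqref{eq:normal}, there is an exact
sequence
\[
0\to T_{\P^1}\to\cT\to\cO(-1)\to0.
\]
Hence $H^1(\cT)=0$ and $H^0(\cT)=H^0(T_{\P^1})$. Thus a global admissible extension
exists, and is unique up to an automorphism of $\P^1_{R_r}$ which is the identity over
$R_{r-1}$.

A compatible system of morphisms between projective schemes over the rings $R_r$ comes
from a unique morphism over $R'$ \cite[5.4.1]{EGA}. Applying this to the maps, the
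sections and the automorphisms proves the lemma.
\end{proof}

For $I\subset Z(f)$, let $f_I$ be the generic fiber of the deformation over $R$ with
sign $+1$ on $I$ and $-1$ on $I^c$. In the parameter $u=x$, its branch at $c\in Z(f)$
is
\begin{equation}\label{eq:branch}
u\longmapsto\pi_{\epsilon(c)}\bigl(u,h_c(u)\bigr),\qquad h_c\in R[[u]].
\end{equation}
The residue $\lambda_c\in L$ of $h_c(0)$ is the $v$-coordinate of $f(c)\in E$. The
$\lambda_c$ are distinct, since the image of $f$ has no node on $E$.

\begin{prop}\label{prop:bij}
The map $(f,I)\mapsto f_I$ is a bijection from the set of pairs with $f\in\sC$ and
$I\subset Z(f)$ onto $\widetilde\sC$. It carries the twisted action \eqref{eq:twist} to
the Galois action. The class of $f_I$ is $\bigl[f_*[\P^1];\,|I|,|I^c|\bigr]$.
\end{prop}

\begin{proof}
Let $\tf$ be the deformation with generic fiber $f_I$. By \eqref{eq:branch}, the ideal
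of $q$ pulls back to the maximal ideal $(u,t)$ at each $c\in Z(f)$. So $\tf$ induces a
morphism
\[
\Bl_{Z(f)}\P^1_R\longrightarrow\cX(d)_R .
\]
The linear terms of \eqref{eq:branch} in $u$ and $t$ show that the exceptional curve
over $c$ maps isomorphically to the line \eqref{eq:line} with $\epsilon=\epsilon(c)$
and $\lambda=\lambda_c$. The special fiber of the source is reduced. Hence the
pushforward divisor cuts out $f_*[\P^1]$ on $\tS$ and the sum of these lines on $Q(d)$.
This gives the class of $f_I$, so $f_I\in\widetilde\sC$. Bijectivity now follows from
Lemmas~\ref{lem:limit} and~\ref{lem:deform}.

We have also described $\epsilon(c)$ without coordinates, as the ruling of the line
attached to $c$. The sign of $g\tf$ at $gc$ is therefore $\chi(g)\epsilon(c)$, which is
\eqref{eq:twist}.
\end{proof}

\subsection{Double points and weights}

\begin{prop}\label{prop:weight}
The map $f_I$ is the normalization of an integral nodal curve. Up to squares in its
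field of definition, $w(f_I)=d^{\,|I||I^c|}\,w(f)$.
\end{prop}

\begin{proof}
The deformation $\tf$ is unramified, so the diagonal is open in
$\P^1_R\times_Y\P^1_R$. A pair in $B(f_I)$ thus reduces to a pair $(c,c')$ of distinct
points with the same image in $\cX_0$. If this image is not $q$, then $(c,c')\in B(f)$.
The two branches of $f$ are transverse there. By Hensel's lemma, exactly one pair of
$B(f_I)$ reduces to $(c,c')$, and it is a transverse crossing.

Otherwise $c,c'\in Z(f)$. By \eqref{eq:chart}, two points of the branches
\eqref{eq:branch} have the same $x$ and $z$ exactly when they have the same parameter
$u$ and
\[
u\,\bigl(h_c(u)-h_{c'}(u)\bigr)=\bigl(\epsilon(c')-\epsilon(c)\bigr)\,t .
\]
Since $\lambda_c\ne\lambda_{c'}$, the series $h_c-h_{c'}$ is a unit. So this equation
has exactly one root of positive valuation, which is simple and lies in $R$. If the
signs agree, the root is $u=0$. There the $y$-coordinates $2\epsilon(c)t\,h_c(0)$ and
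$2\epsilon(c)t\,h_{c'}(0)$ differ, and the branches do not meet. If the signs differ,
the root is nonzero. Since $(x,z)$ are coordinates on $\Sigma(d)$ where $x\ne0$, the
branches then meet once, transversally.

Three signs cannot be pairwise different, so there are no triple points. Hence $f_I$ is
the normalization of a nodal curve, and reduction is a bijection
\[
B(f_I)\ \cong\ B(f)\sqcup B',\qquad B'=(I\times I^c)\sqcup(I^c\times I),
\]
which commutes with every $g\in G$ fixing $f_I$. The flip $\iota(c,c')=(c',c)$
exchanges the two halves of $B'$ and has sign $(-1)^{|I||I^c|}$. A permutation of $B'$
which commutes with $\iota$ and preserves the halves is even. By \eqref{eq:twist}, this
applies to $g$ if $\chi(g)=1$ and to $g\iota$ if $\chi(g)=-1$. So
$\sgn(g\,|\,B')=\chi(g)^{|I||I^c|}$, and the weight follows from \eqref{eq:sign}.
\end{proof}

\subsection{Proof of the wall-crossing formula}

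\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic not $2$, let $\cX\to\Spec k[[t]]$ be a $1$-nodal
Lefschetz fibration of del Pezzo surfaces, and let $d\in k^*$. Let
$D=[D_0;a,b]\in\Pic\Sigma(d)$, let $\sigma$ be an \'etale $k$-algebra of degree
$-K_{\Sigma(d)}\cdot D-1$, and let $p\in\tS(\sigma)$ be good. Let $\tp$ and $\tp'$ be
any lifts of $p$ to $\Sigma(d)$ and $\Sigma(1)$. Then the counts below are defined, lie
in $\GW(k)$, do not depend on the lifts, and satisfy
\[
N_{\Sigma(d),D}(\tp)=N_{\Sigma(1),D}(\tp')
+(\lra2-\lra{2d})\sum_{j\ge1}(-1)^jN_{\Sigma(1),D-j\gamma}(\tp').
\]
\end{thm}

\begin{proof}
Apply Propositions~\ref{prop:bij} and~\ref{prop:weight} to $\Sigma(d)$ and to
$\Sigma(1)$, with a common field $L$. They express each count as the extension to
$k((t))$ of a trace form over $k$ in which the lift does not appear. If $d$ is a square,
then $\chi$ is trivial and the two surfaces give the same trace forms. The formula
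follows because $\lra2=\lra{2d}$.

If $d$ is not a square, we may change $D_0$ within $D_0+\Z E$ so that $D=[D_0;0,0]$ and
$D_0\cdot E=0$. A curve $f\in\sC$ of class $D_0-mE$ then has $|Z(f)|=2m$, so we are in
the setting of Section~\ref{sec:Had}. For $(f,I)\in\sP_j$, the class of $f_I$ is
\[
[D_0-mE;\,m-j,\,m+j]=[D_0;\,-j,\,j]=D-j\gamma .
\]
For $j=0$ we have $|I||I^c|=m^2\equiv m\pmod 2$. Therefore
\[
N_{\Sigma(1),D-j\gamma}(\tp')=\Tr(\sP_j,w),\qquad
N_{\Sigma(d),D}(\tp)=\Tr(\sP_0^\chi,d^mw),
\]
and the formula is Proposition~\ref{prop:Had}.
\end{proof}

By Remark~\ref{rem:relenum}, the next statement contains \cite[Theorem 5.32]{BW}. The
enumerativity of the generic fiber, which is assumed there, is not needed.

\begin{cor}\label{cor:general}
Let $\cX$, $d$, $D$ and $\sigma$ be as in Theorem~\ref{thm:main}, and let
$W\subset\Res_{\sigma/k}\tS$ be an open set of good configurations. For every finite
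separable extension $F/k$ and every $p\in W(F)$, the formula of
Theorem~\ref{thm:main} holds in $\GW(F)$. If the counts on $\Sigma(1)$ in the classes
$D-j\gamma$ do not depend on $p$, then neither does the count on $\Sigma(d)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the base change of $\cX$ to $F[[t]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The variety $\Res_{\sigma/k}\tS$ is $k$-rational and $k$ is infinite, so its $k$-points
are dense. A general one is good by Lemma~\ref{lem:general}. Let $p$ be any good
configuration. Its lifts to $\Sigma(1)$ form a nonempty $t$-adically open set of
rational points of the smooth irreducible variety $\Res_{\sigma((t))/k((t))}\Sigma(1)$,
so they are Zariski dense. The count $N_{\Sigma(1),D-j\gamma}(\tp')$ is the same for all
lifts. By Theorem~\ref{thm:KLSW}, it equals $N_{\Sigma(1),D-j\gamma,\sigma((t))}$.

Theorem~\ref{thm:main} now shows that $N_{\Sigma(d),D}(\tp)$ equals the right side of
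Theorem~\ref{thm:intro}, for every good $p$ and every lift $\tp$. If $\Sigma(d)$ is
$\A^1$-connected, the same density argument identifies this value with the invariant of
Theorem~\ref{thm:KLSW}.
\end{proof}

\section{Applications}\label{sec:app}

We keep the notation of Theorem~\ref{thm:main} and omit the lifts.

\subsection{Surgery rescales a summand}
Up to sign, the alternating sum in the formula is the class of an actual quadratic
space, and not only a difference of two such classes.

\begin{cor}
Let $D=[D_0;0,0]$ and let $p$ be good. There are quadratic spaces $V^+$ and $V^-$ over
$k$ such that
\[
N_{\Sigma(d),D}=V^++\lra dV^-\quad\text{for all }d\in k^*,\qquad
\sum_{j\ge1}(-1)^{j-1}N_{\Sigma(1),D-j\gamma}=\lra2V^-.
\]
\end{cor}

\begin{proof}
Take the spaces $V_0^\pm$ of \eqref{eq:minus} and \eqref{eq:split}. Their definition
does not involve $d$.
\end{proof}

\subsection{Dehn twists}
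We also recover the invariance under monodromy proved in \cite[Section 6.4]{BW}, by the
same symmetry as there.

\begin{cor}
Let $D=[D_0;a,b]\in\Pic\Sigma(1)$ and let $p$ be good. Then
$N_{\Sigma(1),D}=N_{\Sigma(1),D+(D\cdot\gamma)\gamma}$.
\end{cor}

\begin{proof}
We have $D\cdot\gamma=b-a$, so $D+(D\cdot\gamma)\gamma=[D_0;b,a]$. By
Propositions~\ref{prop:bij} and~\ref{prop:weight}, the map $f_I\mapsto f_{I^c}$ is an
equivariant bijection between the curves in these two classes, and it preserves weights.
\end{proof}

\end{document}
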